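\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Discussion}[Theorem]{Discussion}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\lto{\longrightarrow}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Socles and ideals of minors in free resolutions]
{Socles and integral dependence \\ for ideals of minors in free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a module of grade $c$ with a finite free resolution $(F_\bullet,\varphi_\bullet)$, and let $I(\varphi_i)$ be the ideal of minors of $\varphi_i$ whose size is the rank of $\varphi_i$. Eisenbud and Green conjectured that $I(\varphi_i)$ lies in the $\binom{c-1}{i-1}$-th power of the annihilator of $M$. This would imply the rank conjecture of Buchsbaum, Eisenbud, and Horrocks. We disprove the conjecture of Eisenbud and Green. It fails for binomial ideals in power series rings of every dimension at least five, even after passing to integral closures. Moreover, in characteristic zero it remains false for such ideals when the exponent is replaced by any fixed positive fraction of the binomial coefficient. The ideals are constructed from iterated socles of complete intersections. We also find the exact grades in which the conjecture is true: it holds for all perfect modules of grade $c$ if and only if $c\le 3$, and for all perfect ideals of grade $c$ if and only if $c\le 4$.
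\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian local ring and let $M\neq 0$ be a module of grade $c>0$ with a finite free resolution $(F_\bullet,\varphi_\bullet)$. The \emph{ideal of minors} of $\varphi_i$ is $I(\varphi_i)=I_{r_i}(\varphi_i)$, where $r_i$ is the rank of $\varphi_i$. It is a Fitting ideal of a syzygy of $M$ and does not depend on the resolution. Write $J=\ann M$. For the first map, Fitting's lemma gives two containments,
\[
J^{r_1}\subset I(\varphi_1)\subset J.
\]
Eisenbud and Green \cite{EG} extended the first containment to the entire resolution, proving that $J^{r_i}\subset I(\varphi_i)$.

\medskip

Complete intersections suggest how to extend the second one. In the Koszul complex of a regular sequence of length $c$, the map $\varphi_i$ has rank $\binom{c-1}{i-1}$ and entries in $J$, so
\begin{equation}\label{EG}
I(\varphi_i)\subset J^{\binom{c-1}{i-1}}\qquad\text{for } 1\le i\le c.
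\end{equation}
Eisenbud and Green conjectured that \eqref{EG} holds in general. Together with their theorem this would give $r_i\ge\binom{c-1}{i-1}$, which is the rank conjecture of Buchsbaum, Eisenbud, and Horrocks \cite{BE2,Ha}. Walker \cite{W} has proved the predicted bound for the sum of the ranks in wide generality, but the bounds for the individual ranks are open.

Less than \eqref{EG} would serve the same purpose. Write $\overline{K}$ for the integral closure of an ideal $K$. If $I(\varphi_i)\subset\overline{J^e}$, then $J^{r_i}\subset\overline{J^e}$ and hence $r_i\ge e$. Thus one is led to ask:

\smallskip
\centerline{\it Over which powers of the annihilator is $I(\varphi_i)$ integral?}
\smallskip

\noindent If $M=R/I$ and $I$ is generically a complete intersection, then \eqref{EG} holds locally at the minimal primes of $I$. The central case is that of modules of finite length over a regular ring.

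\medskip

Corso, Goto, Huneke, Polini, and Ulrich \cite{CGHPU} use the entries of the last map in the resolution of $R/I$ to prove that iterated socles $I:\m^s$ are integral over $I$. They also place iterated socles of determinantal ideals inside ideals of lower minors. Here we go in the opposite direction, and use iterated socles to show that minors in a resolution are \emph{not} integral over the expected power of $I$. Our main result is the following (see Theorems \ref{ideals} and \ref{unbounded}).

\medskip

\noindent{\bf Theorem.} {\it Let $(R,\m)$ be a power series ring in $c$ variables over a field $k$.
\begin{itemize}
\item[(a)] If $c\ge5$, there is an $\m$-primary ideal $I$ such that in the resolution of $R/I$ the ideal $I(\varphi_3)$ is not integral over $I^{\binom{c-1}{2}}$.
\item[(b)] Assume that ${\rm char}\,k=0$ and $c=4s^3+1$ with $s\ge2$, and set $i=(c+1)/2$. There is an $\m$-primary ideal $I$ such that
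\[
I(\varphi_i)\subset\overline{I^e}\quad\text{implies}\quad e\le\frac{5}{s+1}\binom{c-1}{i-1}.
\]
\end{itemize}
In both cases $I$ is generated by monomials and binomials.}

\medskip

By part (b), no containment of this kind can prove the rank conjecture, even for cyclic modules and even up to a constant factor. We do not settle the rank conjecture itself.

\medskip

In Section 2 we restrict the resolution to a line. This turns \eqref{EG} into a lower bound for the Betti numbers of $M$ over a power series ring with one variable less. A module of length four then shows that, for modules that are not cyclic, \eqref{EG} fails whenever $c\ge4$ and $2\le i\le c-1$ (see Theorem \ref{modules}).

\medskip

Ideals require more work, which is done in Section 3. Starting from a complete intersection, we repeatedly remove a socle element and adjoin a new generator whose multiples lie in the second socle. Separately, either operation could increase the Betti numbers by those of the residue field. We arrange that the two increases almost cancel. The cancellation comes from the Lefschetz property of the exterior algebra, which Iyengar and Walker \cite{IW} used to construct complexes of small rank with two nonzero homology modules. The idea of using this property is theirs. The point of our construction is to carry the cancellation into an algebra, where it can be iterated. The main theorem is deduced in Section 4.

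\medskip

In Section 5 we prove a containment for the second map that is valid over any Noetherian local ring (see Theorem \ref{second}). It implies that the grades four and five of our smallest examples cannot be lowered for perfect modules and perfect ideals, respectively.

\medskip

Standard facts on Fitting ideals and integral closure can be found in \cite{E} and \cite{SH}.

\section{Restriction to a line}

Throughout this section $k$ is a field, $(S,\n)$ is a power series ring in $c-1$ variables over $k$, and $R=S[\![z]\!]$. We set $V=R/\n R=k[\![z]\!]$. For an $R$-ideal $K$ not contained in $\n R$ we define $v(K)$ by $KV=z^{v(K)}V$. For a finite $S$-module $M$ we write
\[
\beta^S_j(M)=\dim_k\Tor^S_j(M,k),\qquad P^S_M(t)=\sum_j\beta^S_j(M)\,t^j.
\]
Inequalities between polynomials in $t$ are meant coefficientwise.

\begin{Proposition}\label{line}
Let $M\ne0$ be an $R$-module of finite length with annihilator $J$ and minimal free $R$-resolution $(F_\bullet,\varphi_\bullet)$. For $1\le i\le c$ one has
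\[
v(I(\varphi_i))=\beta^S_{i-1}(M).
\]
In particular, if $I(\varphi_i)\subset\overline{J^e}$, then $\beta^S_{i-1}(M)\ge e\,v(J)$.
\end{Proposition}
\begin{proof}
The homology of $F_\bullet\otimes_RV$ is $\Tor^R_\bullet(M,V)$. This is the Koszul homology of the variables of $S$ with coefficients in $M$, hence it is $\Tor^S_\bullet(M,k)$.

A finite free complex over $V$ with homology of finite length is a direct sum of complexes of the form $V\xrightarrow{z^a}V$. By counting ranks we see that exactly $r_i$ of these summands lie in degrees $i$ and $i-1$. Let $a_1,\ldots,a_{r_i}$ be their exponents. Both $v(I(\varphi_i))$ and the length of $H_{i-1}(F_\bullet\otimes_RV)$ are equal to $a_1+\cdots+a_{r_i}$.

The last assertion follows because every ideal of $V$ is integrally closed.
\end{proof}

\begin{Remark}\label{adjoin}
If we adjoin a variable to $S$ and let it act as zero on $M$, then $v(J)$ does not change and $P^S_M(t)$ is multiplied by $1+t$. A cyclic module remains cyclic.
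\end{Remark}

According to Proposition \ref{line}, the containments \eqref{EG} predict that
\[
P^S_M(t)\ge v(J)\,(1+t)^{c-1}.
\]
For modules that are not cyclic this is easy to violate.

\begin{Theorem}\label{modules}
If $c\ge4$, there is an $R$-module of length four such that $I(\varphi_i)$ is not integral over $J^{\binom{c-1}{i-1}}$ for any $i$ with $2\le i\le c-1$.
\end{Theorem}
\begin{proof}
First let $c=4$ and $S=k[\![x,y,w]\!]$. Let $M$ be the vector space with basis $e_1,e_2,f_1,f_2$ and with
\[
xe_1=f_1,\qquad ye_2=f_1,\qquad ze_1=f_2,\qquad we_2=f_2,
\]
all other products of a variable and a basis element being zero. This is an $R$-module whose annihilator is $(x,y,z,w)^2$. Thus $v(J)=2$.

Over $S$ the generators $e_1,e_2$ satisfy the five relations
\[
xe_1-ye_2,\quad xe_2,\quad ye_1,\quad we_1,\quad w^2e_2.
\]
These imply $x^2e_1=y^2e_2=ywe_2=0$. So the module they present is spanned by $e_1,e_2,ye_2,we_2$, and hence equals $M$. Therefore $\beta^S_0(M)=2$ and $\beta^S_1(M)\le5$. The socle of $M$ over $S$ is spanned by $f_1,f_2$, so $\beta^S_3(M)=2$. As the alternating sum of the Betti numbers vanishes, $\beta^S_2(M)=\beta^S_1(M)$.

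For arbitrary $c\ge4$, Remark \ref{adjoin} now gives $v(J)=2$ and
\[
P^S_M(t)\le 2(1+t)^{c-1}-t(1+t)^{c-3}.
\]
The subtracted polynomial has positive coefficients in degrees $1,\ldots,c-2$. We conclude by Proposition \ref{line}.
\end{proof}

\section{Exchanging socle elements for generators}

If $M=R/I$, then $v(I)$ is the number of generators of $M$ as an $S$-module. We therefore look for algebras that are minimally generated over $S$ by $1,z,\ldots,z^s$, but whose middle Betti numbers over $S$ are not much larger than those of one complete intersection. We begin with the linear algebra that is responsible for the cancellation.

\begin{Discussion}\label{lefschetz}
Fix an integer $h\ge2$ and set $n=2h$. Let $E$ be a $k$-vector space with basis $e_1,\ldots,e_h,f_1,\ldots,f_h$. Let $\alpha_i$ and $\gamma_i$ be the contractions of $\bigwedge E$ by the dual basis elements $e_i^*$ and $f_i^*$. We set
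\[
L=\sum_{i=1}^h\gamma_i\alpha_i,\qquad
\rho_j=\rank\Big(L:{\textstyle\bigwedge^j}E\lto{\textstyle\bigwedge^{j-2}}E\Big),
\]
and
\[
g_j=\binom nj+\binom n{j-1}-\rho_j-\rho_{j+1},\qquad G(t)=\sum_{j=0}^{n+1}g_jt^j.
\]

In any characteristic $L$ maps onto $\bigwedge^0E$ and $\bigwedge^1E$. Indeed, $L(e_l\wedge f_l)=1$, and for $i\ne l$ the elements $e_l\wedge f_l\wedge e_i$ and $e_l\wedge f_l\wedge f_i$ are sent to $e_i$ and $f_i$.

If ${\rm char}\,k=0$, then $L$ and multiplication by $\sum e_i\wedge f_i$ generate an action of $\mathfrak{sl}_2$ on $\bigwedge E$ in which $\bigwedge^jE$ has weight $j-h$. Hence $L:\bigwedge^jE\to\bigwedge^{j-2}E$ is surjective for $j\le h+1$ and injective for $j\ge h+1$.

It follows that
\begin{equation}\label{gj}
g_j=\binom nj-\binom n{j-2}\qquad\text{if $j\le2$, or if $j\le h$ and ${\rm char}\,k=0$.}
\end{equation}
In characteristic zero we also have $\sum_j\rho_j=2^n-\binom nh-\binom n{h+1}$, and therefore
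\begin{equation}\label{G1}
G(1)=2\binom nh+2\binom n{h+1}\le4\binom nh.
\end{equation}
\end{Discussion}

Next we define the ideals.

\begin{Discussion}\label{construction}
Let $s\ge1$. For $1\le a\le s$ we take a \emph{block} of $n$ variables
\[
x_{a1},\ldots,x_{ah},\ y_{a1},\ldots,y_{ah},
\]
and we write $\sigma_a$ for their product. Let $C_a$ be the quotient of the power series ring in the variables of block $a$ by their squares. The socle of $C_a$ is spanned by $\sigma_a$, and the elements $\sigma_a/y_{ai}$ lie in the second socle. We define monomials recursively by
\[
\tau_0=1,\qquad u_{ai}=\tau_{a-1}\,\frac{\sigma_a}{y_{ai}},\qquad \tau_a=u_{a1}.
\]
Since $h\ge2$, every $u_{ai}$ is divisible by one of $y_{11},\ldots,y_{1h}$.

Let $S_l$ be the power series ring in the first $l$ blocks, and set $S=S_s$ and $R=S[\![z]\!]$. Thus $R$ has dimension $c=ns+1$. We define $I=I(h,s)$ to be the $R$-ideal generated by $z^{s+1}$ and the following elements:
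\begin{itemize}
\item[(i)] $z^a\xi^2$, for every variable $\xi$ of $S$ and $0\le a\le s$;
\item[(ii)] $z^a\xi$, for $a\le s$ and every variable $\xi$ in a block of index less than $a$;
\item[(iii)] $z^ay_{ai}$ and $z^ax_{ai}-u_{ai}$, for $1\le a\le s$ and $1\le i\le h$.
\end{itemize}
This ideal is $\m$-primary. The elements (i)--(iii) lie in $\n R$, so
\begin{equation}\label{vI}
v(I)=s+1.
\end{equation}

For $0\le l\le s$, let $A_l$ be the $S_l$-module with generators $\epsilon_0,\ldots,\epsilon_l$ and the corresponding relations
\begin{itemize}
\item[(i$'$)] $\xi^2\epsilon_a=0$, for every variable $\xi$ of $S_l$ and $0\le a\le l$;
\item[(ii$'$)] $\xi\epsilon_a=0$, for $a\le l$ and every variable $\xi$ in a block of index less than $a$;
\item[(iii$'$)] $y_{ai}\epsilon_a=0$ and $x_{ai}\epsilon_a=u_{ai}\epsilon_0$, for $1\le a\le l$ and $1\le i\le h$.
\end{itemize}
Notice that $A_0=k$.
\end{Discussion}

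\begin{Proposition}\label{algebra}
There is an isomorphism of $S$-modules $R/I\cong A_s$.
\end{Proposition}
\begin{proof}
The ring $R/(z^{s+1})$ is a free $S$-module with basis $1,z,\ldots,z^s$. Let $N$ be the $S$-submodule generated by the elements (i)--(iii). The quotient by $N$ is $A_s$, so it suffices to show that $zN\subset N$.

This is clear for the elements (i) and (ii). Multiplying the elements (iii) by $z$ gives $z^{a+1}y_{ai}$ and $z^{a+1}x_{ai}-zu_{ai}$. The monomials $z^{a+1}y_{ai}$ and $z^{a+1}x_{ai}$ are of type (ii) if $a<s$ and vanish if $a=s$. Finally, $zu_{ai}$ is an $S$-multiple of one of the elements $zy_{1j}\in N$.
\end{proof}

The next proposition describes the passage from $A_{l-1}$ to $A_l$.

\begin{Proposition}\label{exchange}
For $0\le l\le s$, the element $\tau_l\epsilon_0$ is a nonzero element of the socle of $A_l$. For $l\ge1$ set
\[
D=A_{l-1}\otimes_kC_l,\qquad\theta=\tau_{l-1}\epsilon_0\otimes\sigma_l,\qquad B=D/k\theta.
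\]
There are exact sequences of $S_l$-modules
\[
0\lto k\lto D\lto B\lto0\qquad\text{and}\qquad0\lto B\lto A_l\lto k\lto0,
\]
where the two copies of $k$ are generated by $\theta$ and by the image of $\epsilon_l$.
\end{Proposition}
\begin{proof}
We use induction on $l$, the case $l=0$ being clear. By the induction hypothesis $\theta$ is a nonzero socle element of $D$. This gives the first sequence.

In $D$ we have $u_{li}\epsilon_0=\tau_{l-1}\epsilon_0\otimes\sigma_l/y_{li}$. Hence
\begin{equation}\label{second-socle}
y_{li}u_{li}\epsilon_0=\theta,\qquad \xi\,u_{li}\epsilon_0=0\ \text{ for every other variable $\xi$ of $S_l$.}
\end{equation}
So the images of the $u_{li}\epsilon_0$ are nonzero socle elements of $B$.

We extend the action of the variables from $B$ to the vector space $B\oplus k\epsilon_l$. We set $x_{li}\epsilon_l=u_{li}\epsilon_0$, and we let all other variables annihilate $\epsilon_l$. Any product of two variables then annihilates $\epsilon_l$, so these operators commute and define an $S_l$-module. It is generated by $\epsilon_0,\ldots,\epsilon_l$ and satisfies (i$'$)--(iii$'$). Thus there is a surjection $A_l\to B\oplus k\epsilon_l$.

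On the other hand, $D$ is presented by those relations (i$'$)--(iii$'$) that do not involve $\epsilon_l$. So there is a natural map $D\to A_l$. It sends $\theta$ to $y_{l1}x_{l1}\epsilon_l=0$, and its image together with $\epsilon_l$ spans $A_l$ over $k$. Hence $\dim_kA_l\le\dim_kB+1$, and the surjection is an isomorphism. This gives the second sequence and the assertion about $\tau_l\epsilon_0=u_{l1}\epsilon_0$.
\end{proof}

\begin{Theorem}\label{betti}
With the notation of Discussions \ref{lefschetz} and \ref{construction}, one has
\[
P^S_{R/I}(t)\le(1+t)^{ns}+s\,(1+t)^{n(s-1)}\,G(t).
\]
\end{Theorem}
\begin{proof}
Fix $l\ge1$. We compute $\Tor^{S_l}_\bullet(-,k)$ as Koszul homology $H_\bullet(-)$, and we write $\beta_j$ for Betti numbers over $S_l$. The Koszul complex is built on $\bigwedge(E'\oplus E)$, where $E'$ has dimension $n(l-1)$ and corresponds to the first $l-1$ blocks. Its differential is
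\[
\partial=\partial'+\sum_{i=1}^h(x_{li}\alpha_i+y_{li}\gamma_i),
\]
where $\partial'$ involves only the variables of the first $l-1$ blocks.

The two sequences of Proposition \ref{exchange} have connecting homomorphisms
\[
{\textstyle\bigwedge^j}(E'\oplus E)\xrightarrow{\ \delta_j\ }H_{j-1}(B)\xrightarrow{\ \delta'_{j-1}\ }{\textstyle\bigwedge^{j-2}}(E'\oplus E).
\]
We compute their composition. An element $w$ lifts to $w\otimes\epsilon_l$, so $\delta_j(w)$ is the class of
\[
\partial(w\otimes\epsilon_l)=\sum_i\alpha_i(w)\otimes u_{li}\epsilon_0.
\]
Now regard the last expression as a chain with coefficients in $D$. By \eqref{second-socle} its boundary is $\sum_i\gamma_i\alpha_i(w)\otimes\theta$. Thus the composition is the map ${\rm id}\otimes L$ on $\bigwedge E'\otimes\bigwedge E$. In particular,
\[
\rank\delta_j\ge\sum_a\binom{n(l-1)}a\rho_{j-a}.
\]

The two long exact sequences give
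\[
\beta_j(B)\le\beta_j(D)+\binom{nl}{j-1}
\]
and
\[
\beta_j(A_l)=\beta_j(B)+\binom{nl}j-\rank\delta_j-\rank\delta_{j+1}.
\]
Combining these with the bound on the ranks, we obtain
\[
\beta_j(A_l)\le\beta_j(D)+\sum_a\binom{n(l-1)}a g_{j-a}.
\]
Since $C_l$ is a complete intersection of codimension $n$, the K\"unneth formula shows that $P^{S_l}_D(t)=(1+t)^nP^{S_{l-1}}_{A_{l-1}}(t)$. Therefore
\[
P^{S_l}_{A_l}(t)\le(1+t)^nP^{S_{l-1}}_{A_{l-1}}(t)+(1+t)^{n(l-1)}G(t).
\]
The theorem follows by induction on $l$ and Proposition \ref{algebra}.
\end{proof}

\section{Applications to ideals of minors}

One exchange is enough to disprove \eqref{EG} for ideals.

\begin{Theorem}\label{ideals}
Let $(R,\m)$ be a power series ring in $c\ge5$ variables over a field $k$. There is an $\m$-primary ideal $I$, generated by monomials and binomials, such that in the minimal free resolution of $R/I$
\[
I(\varphi_i)\not\subset\overline{I^{\binom{c-1}{i-1}}}
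\]
for $i=3$. If ${\rm char}\,k=0$, the same holds for every $i$ with $3\le i\le(c+1)/2$.
\end{Theorem}
\begin{proof}
Set $h=\lfloor(c-1)/2\rfloor\ge2$ and $j=i-1$, so that $2\le j\le h$.

If $c=n+1$ is odd, we take $I=I(h,1)$. Then $v(I)=2$ by \eqref{vI}. Theorem \ref{betti} and \eqref{gj} give
\[
\beta^S_a(R/I)\le2\binom na-\binom n{a-2}\qquad\text{for all } a\le j.
\]
Hence $\beta^S_j(R/I)<2\binom{c-1}j$.

If $c=n+2$ is even, we adjoin one more variable to $S$ and to $I$. By Remark \ref{adjoin} we still have $v(I)=2$, and the $j$-th Betti number is at most $2\binom{n+1}j-\binom{n+1}{j-2}$. This is again less than $2\binom{c-1}j$.

In either case the assertion follows from Proposition \ref{line}.
\end{proof}

\begin{Example}
For $c=5$ the ideal is
\[
I=(x_1^2,\ x_2^2,\ y_1^2,\ y_2^2,\ z^2,\ zy_1,\ zy_2,\ zx_1-x_1x_2y_2,\ zx_2-x_1x_2y_1).
\]
On the line $x_1=x_2=y_1=y_2=0$ every element of $\overline{I^6}$ vanishes to order at least $12$, whereas some element of $I(\varphi_3)$ vanishes to order at most $11$. The flat substitution $z\mapsto z^2$ doubles both orders and yields a counterexample that is homogeneous in the standard grading.
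\end{Example}

Each exchange raises $v(I)$ by one. When $h$ is large, \eqref{G1} shows that it raises the middle Betti numbers by only a small fraction of a binomial coefficient. Iterating, we find that the exponent in \eqref{EG} is wrong by an unbounded factor.

\begin{Theorem}\label{unbounded}
Let $k$ be a field of characteristic zero, let $s\ge2$, and let $I=I(2s^2,s)$, an $\m$-primary ideal in a power series ring $R$ of dimension $c=4s^3+1$. Set $i=(c+1)/2$. If $I(\varphi_i)\subset\overline{I^e}$ in the minimal free resolution of $R/I$, then
\[
e\le\frac5{s+1}\binom{c-1}{i-1}.
\]
\end{Theorem}
\begin{proof}
With $h=2s^2$ we have $c-1=2hs$ and $i-1=hs$. Write $b_m=4^{-m}\binom{2m}m$. We use the standard estimates
\[
\frac1{2\sqrt m}\le b_m\le\frac1{\sqrt{2m}}\qquad\text{for } m\ge1.
\]
They give $b_h\le1/(2s)$. Since $2(s-1)\ge s$, they also give $b_{h(s-1)}\le1/\sqrt{hs}\le2b_{hs}$.

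The coefficients of $G(t)$ are nonnegative, and those of $(1+t)^{n(s-1)}$ are at most $4^{h(s-1)}b_{h(s-1)}$. Hence Theorem \ref{betti} and \eqref{G1} show that
\begin{align*}
\beta^S_{hs}(R/I)&\le4^{hs}b_{hs}+s\,G(1)\,4^{h(s-1)}b_{h(s-1)}\\
&\le4^{hs}\big(b_{hs}+4s\,b_h\,b_{h(s-1)}\big)\\
&\le5\cdot4^{hs}b_{hs}=5\binom{c-1}{i-1}.
\end{align*}
On the other hand $v(I)=s+1$ by \eqref{vI}. Now apply Proposition \ref{line}.
\end{proof}

\section{The second map}

In this section we show that the grades in Theorems \ref{modules} and \ref{ideals} are the smallest possible. We use the multipliers of Buchsbaum and Eisenbud.

\begin{Discussion}\label{multipliers}
Let $R$ be a Noetherian local ring and let $M\neq0$ be a module with a finite free resolution $(F_\bullet,\varphi_\bullet)$ of length $p$. Fix bases of the $F_i$. They identify $\bigwedge^{r_{i+1}}F_i$ with the dual of $\bigwedge^{r_i}F_i$.

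By the first structure theorem \cite[Theorem 3.1]{BE1} there are elements $a_i\in\bigwedge^{r_i}F_{i-1}$, with $a_{p+1}=1$, such that
\[
\Big({\textstyle\bigwedge^{r_i}}\varphi_i\Big)(w)=\langle w,a_{i+1}\rangle\,a_i\qquad\text{for all } w\in{\textstyle\bigwedge^{r_i}}F_i.
\]
Let $I(a_i)$ be the ideal generated by the coordinates of $a_i$. Then
\[
I(\varphi_i)=I(a_i)\,I(a_{i+1}).
\]
If $M$ has grade at least two, then $I(a_1)$ is a principal ideal containing an ideal of grade at least two. So $I(a_1)=R$ and $I(a_2)=I(\varphi_1)\subset\ann M$.
\end{Discussion}

The proof below combines a Koszul complex of symmetric powers with the vanishing of local cohomology. Yang \cite{Y} uses Schur complexes in a related way to study powers of ideals.

\begin{Theorem}\label{second}
In the setting of Discussion \ref{multipliers}, assume that $M$ has grade $c\ge3$. For $1\le q\le c-2$, the ideal $I(a_3)$ annihilates the cokernel of
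\[
\Sym^q\varphi_1:\Sym^qF_1\lto\Sym^qF_0.
\]
\end{Theorem}
\begin{proof}
Let $U$ be the complement of the support of $M$ in ${\rm Spec}\,R$. The assumption on the grade gives
\begin{equation}\label{vanishing}
H^0(U,\mathcal O_U)=R,\qquad H^j(U,\mathcal O_U)=0\ \text{ for }1\le j\le c-2.
\end{equation}
On $U$ the complex $F_\bullet$ is locally split exact. The kernel $K$ of $\varphi_1|_U$ is locally free of rank $r=r_2$, and $a_2$ generates $\bigwedge^rK$.

Let $W\subset F_2$ be the free submodule spanned by $r$ of the basis elements, and let $\psi:W|_U\to K$ be induced by $\varphi_2$. With respect to $a_2$, the determinant $\Delta$ of $\psi$ is a coordinate of $a_3$ up to sign. All coordinates arise in this way. So it suffices to show that $\Delta$ annihilates the cokernel.

The maps $K\to F_1|_U$ and $W\to F_1$ give Koszul complexes $\mathcal K_\bullet$ and $\mathcal W_\bullet$ on $U$, with
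\[
\mathcal K_j={\textstyle\bigwedge^j}K\otimes\Sym^{q-j}F_1,\qquad
\mathcal W_j={\textstyle\bigwedge^j}W\otimes\Sym^{q-j}F_1\qquad(0\le j\le q).
\]
Both are augmented to $\Sym^qF_0|_U$ by $\Sym^q\varphi_1$. The augmentation of $\mathcal K_\bullet$ is a quasi-isomorphism, because $0\to K\to F_1|_U\to F_0|_U\to0$ is locally split exact.

The trivializations of $\bigwedge^rK$ and $\bigwedge^rW$ define the adjugate maps
\[
\psi_j:{\textstyle\bigwedge^j}K\cong\big({\textstyle\bigwedge^{r-j}}K\big)^*\lto\big({\textstyle\bigwedge^{r-j}}W|_U\big)^*\cong{\textstyle\bigwedge^j}W|_U,
\]
where the middle map is the dual of $\bigwedge^{r-j}\psi$. Notice that $\psi_0=\Delta$. For a local section $\lambda$ of $K^*$, the contractions satisfy
\[
\iota_{\lambda\psi}\circ\psi_j=\psi_{j-1}\circ\iota_\lambda.
\]
Indeed, locally this is a polynomial identity in the entries of $\psi$ and $\lambda$. It may therefore be checked when $\psi$ is invertible, and then it is clear because $\psi_j=\Delta\cdot(\bigwedge^j\psi)^{-1}$.

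Thus the maps $\psi_j\otimes{\rm id}$ form a morphism of complexes $\mathcal K_\bullet\to\mathcal W_\bullet$. Passing to hypercohomology, we obtain maps
\[
\Sym^qF_0\cong\mathbb H^0(U,\mathcal K_\bullet)\lto\mathbb H^0(U,\mathcal W_\bullet)\lto\Sym^qF_0
\]
whose composition is multiplication by $\Delta$.

The sheaves $\mathcal W_j$ are free and vanish for $j>c-2$. So \eqref{vanishing} gives $H^j(U,\mathcal W_j)=0$ for all $j\ge1$. It follows that $\Sym^qF_1=H^0(U,\mathcal W_0)$ maps onto $\mathbb H^0(U,\mathcal W_\bullet)$. Hence $\Delta\cdot\Sym^qF_0$ lies in the image of $\Sym^q\varphi_1$.
\end{proof}

\begin{Corollary}\label{range}
Let $c$ be a positive integer.
\begin{itemize}
\item[(a)] The containments \eqref{EG} hold for all perfect modules of grade $c$ over Noetherian local rings if and only if $c\le3$.
\item[(b)] They hold for all cyclic perfect modules of grade $c$ over Noetherian local rings if and only if $c\le4$.
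\end{itemize}
\end{Corollary}
\begin{proof}
The conditions on $c$ are necessary by Theorems \ref{modules} and \ref{ideals}.

Conversely, let $M$ be perfect of grade $c$, with a resolution of length $c$. Fitting's lemma gives \eqref{EG} for $i=1$. Applied to $\Ext^c_R(M,R)$, which also has annihilator $J$, it gives $I(a_c)=I(\varphi_c)\subset J$. This is the case $i=c$.

If $c=3$, then Theorem \ref{second} with $q=1$ shows that $I(a_3)\subset J$. Hence $I(\varphi_2)=I(a_2)I(a_3)\subset J^2$.

If $c=4$ and $M=R/J$, we take $F_0=R$. The cokernel of $\Sym^2\varphi_1$ is $R/J^2$, so Theorem \ref{second} gives $I(a_3)\subset J^2$. Therefore both $I(\varphi_2)=I(a_2)I(a_3)$ and $I(\varphi_3)=I(a_3)I(a_4)$ are contained in $J^3$.
\end{proof}

\end{document}
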